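\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{algorithm,algorithmic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Radon{\mathcal R}
\def\Mod{\mathscr M_\lambda}
\def\Bern{\mathscr B_\Omega^1(\R^2)}
\def\Q{\mathsf Q}
\def\A{\mathsf A}
\def\Loop{\mathsf L}
\def\Sum{\mathsf S}
\def\T{\mathrm T}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\bfx{\mathbf x}
\def\bft{\boldsymbol\theta}

\title{The Modulo Radon Transform:\\ Short Recovery Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Modulo Radon Transform folds tomographic projections into a bounded range before they are sampled. The main theorem of Beckmann, Bhandari and Krahmer states that their US-FBP algorithm recovers every integrable image of bandwidth $\Omega$ when the radial spacing satisfies $\T<1/(\Omega\e)$. We give a short, self-contained proof of exact recovery on this whole range. Since only finitely many samples of a projection are folded, the algorithm's search for integration constants can be replaced by running sums. Some change is unavoidable, for we show by example that the algorithm as printed can fail. We also verify the printed algorithm for $\T\le 1/(2\Omega\e)$, and on the whole range once its difference order is capped. Finally, a few lines give an explicit inversion formula for every $\T<\pi/\Omega$, which uses neither the modulo threshold nor any bound on the image.
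\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A Short History of Modulo Tomography}

A detector that saturates destroys information, whereas a detector that resets only hides it. Unlimited sampling, due to Bhandari, Krahmer and Raskar \cite{BKR17,BKR21}, exploits this by recording a band-limited signal modulo $2\lambda$. Its decoder extends Itoh's phase unwrapping rule \cite{Itoh} to differences of higher order.

Beckmann, Bhandari and Krahmer \cite{BBK} brought this idea to tomography through the Modulo Radon Transform (MRT). Their algorithm, called US-FBP, unfolds each projection and then applies filtered back projection. Their main result \cite[Theorem~3.1]{BBK} asserts that it is exact for integrable images of bandwidth $\Omega$ whenever the radial spacing satisfies $\T<1/(\Omega\e)$. All our references to \cite{BBK} concern the arXiv version of May 2021.

\subsection{Towards a Simpler Recovery Guarantee}

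\subsubsection*{Limitations of the Original Argument}

US-FBP undoes $N$ differences by summing $N$ times from the origin. Every summation introduces an unknown constant, and most of the proof in \cite{BBK} is spent on identifying these constants. That part uses an inequality for $2^{N-1}$ which is valid for $\T\le1/(2\Omega\e)$, the hypothesis of \cite{BKR21}, but not for all $\T<1/(\Omega\e)$. We show in Section~\ref{sec:assessment} that the literal statement is false. It can therefore be proved on its full range only after a change to the algorithm.

\subsubsection*{Recent Advances: Sharper Bounds and Other Decoders}

The closest later work is by Yan, Li, Gan, Liu and Li \cite{Yan}. They remove the factor $\e$ from the difference estimate and reach $\T<1/\Omega$. They keep the estimation of the constants, but use a window whose length grows like $2^N$.

Other decoders work for all $\T<\pi/\Omega$. Romanov and Ordentlich \cite{RO} use linear prediction with Chebyshev polynomials, given an energy bound and a known stretch of unfolded samples. Fourier methods \cite{BKP,AME} use the fact that the out-of-band spectrum of the data comes from the folds alone. Beckmann, Bhandari and Iske \cite{BBI} develop this for the MRT by means of matching pursuit and Vandermonde matrices, given an interval that contains the folds. An inversion formula for continuous MRT data is due to Beckmann and Dittert \cite{BD}.

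\subsubsection*{Our Approach}

The samples of a projection differ from their folded values by a finitely supported sequence. On such sequences the difference operator is inverted by the running sum from $-\infty$, so there are no constants to find. This proves exact recovery with the hypothesis, input and difference order of \cite{BBK}. One further identity shows that the original loop computes the same running sum plus a rounded average, and so decides exactly when that loop is correct. On the Fourier side, a finitely supported sequence is an entire function, and can be removed by subtracting a Taylor series.

The ingredients have precedents. Rounding high-order differences comes from \cite{BKR17,BKR21}. Starting in an unfolded tail appears in \cite{RO} and in \cite[Algorithm~3.2]{BBK}, where the position of the tail is assumed known; formula \eqref{eq:closed} below is the infinite-window form of the latter algorithm. Our contribution is the short route to the theorem, the counterexample and the inversion formula \eqref{eq:taylor}. We know of no earlier statement of the last two.

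\subsection{Scope and Organization}

Section~\ref{sec:MRT} fixes notation and reduces the problem to one dimension. Section~\ref{sec:recon} proves the recovery theorem, Theorem~\ref{thm:main}, and the inversion formula, Theorem~\ref{thm:taylor}. Section~\ref{sec:assessment} contains the counterexample. We use only textbook Fourier analysis, including Shannon's sampling theorem, and no result of the papers above.

\section{The Modulo Radon Transform}\label{sec:MRT}

\subsection{Folding and Rounding}

For a threshold $\lambda>0$, put
\[
\Q(x)=2\lambda\Bigl\lfloor\frac{x}{2\lambda}+\frac12\Bigr\rfloor,
\qquad \Mod(x)=x-\Q(x).
\]
Both maps act on sequences entrywise. The map $\Q$ rounds to the lattice $2\lambda\Z$, and satisfies
\begin{equation}\label{eq:Q}
\Q(x+\ell)=\Q(x)+\ell\quad(\ell\in2\lambda\Z),
\qquad
\Q(x)=0\iff-\lambda\le x<\lambda .
\end{equation}

We write $\widehat f(\boldsymbol\xi)=\int f(\bfx)\e^{-\ii\bfx\cdot\boldsymbol\xi}\dd\bfx$. The Bernstein space $\Bern$ consists of the real-valued $f\in L^1(\R^2)$ for which $\widehat f$ vanishes outside the disc of radius $\Omega$. For $\theta\in[0,\pi)$ and $\bft=(\cos\theta,\sin\theta)$, the Radon projection $p_\theta(t)=\Radon_\theta f(t)$ is the integral of $f$ over the line $\bfx\cdot\bft=t$. The MRT of $f$ is $\Mod(p_\theta(t))$. For a spacing $\T>0$ and $k\in\Z$, we define the true samples, the data and the residual by
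\[
y_\theta[k]=p_\theta(k\T),\qquad
z_\theta=\Mod(y_\theta),\qquad
\varepsilon_\theta=y_\theta-z_\theta=\Q(y_\theta).
\]

\subsection{Reduction to Unfolding}

Band-limited functions, including the projections, are identified with their continuous representatives. Let $F_\Omega$ be the Ram-Lak filter, whose Fourier transform is $|\omega|$ on $[-\Omega,\Omega]$ and zero elsewhere. The following facts are standard; see \cite{Natterer} for background.

\begin{proposition}\label{prop:basic}
Let $f\in\Bern$ and $\T\le\pi/\Omega$. For every $\theta$,
\begin{equation}\label{eq:slice}
p_\theta(t)=\frac1{2\pi}\int_{-\Omega}^{\Omega}\widehat f(\omega\bft)\,\e^{\ii\omega t}\dd\omega,
\end{equation}
and $\varepsilon_\theta$ is finitely supported. Moreover, with $\operatorname{sinc}x=(\sin x)/x$,
\begin{equation}\label{eq:fbp}
p_\theta(t)=\sum_{k\in\Z}y_\theta[k]\operatorname{sinc}\Bigl(\frac\pi\T(t-k\T)\Bigr),
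\qquad
f(\bfx)=\frac1{2\pi}\int_0^\pi(F_\Omega*p_\theta)(\bfx\cdot\bft)\dd\theta .
\end{equation}
\end{proposition}

\begin{proof}
By Fubini's theorem, $p_\theta$ is integrable with Fourier transform $\widehat f(\omega\bft)$. This gives \eqref{eq:slice}. By the Riemann--Lebesgue lemma, $|y_\theta[k]|<\lambda$ for all large $|k|$, and then $\varepsilon_\theta[k]=0$. The first identity in \eqref{eq:fbp} is Shannon's theorem. The second is Fourier inversion for $f$ in the coordinates $\omega\bft$, whose area element is $|\omega|\dd\omega\dd\theta$.
\end{proof}

The last integral is the filtered back projection $\frac12\Radon^\#(F_\Omega*p_\theta)$ of \cite{BBK}. Hence it suffices to recover $y_\theta$ from $z_\theta$ for each angle.

\section{Reconstruction Formulas}\label{sec:recon}

\subsection{Recovery by Finite Differences}

Let $\Delta a[k]=a[k+1]-a[k]$. We use two ways of summing a sequence. The first is the anti-difference operator $\Sum$ of \cite{BBK}, determined by $\Sum a[0]=0$ and $\Delta\Sum a=a$. The second is the running sum $\Sigma a[k]=\sum_{j<k}a[j]$ of a finitely supported sequence. By telescoping,
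\begin{equation}\label{eq:tele}
\Sum\Delta a=a-a[0]\ \text{ for every }a,
\qquad
\Sigma\Delta a=a\ \text{ for finitely supported }a.
\end{equation}
Algorithm~\ref{alg} restates US-FBP with a parameter $q$ in its first line. The algorithm printed in \cite{BBK} is the case $q=\T\Omega\e$.

\begin{algorithm}[ht]
\caption{US-FBP \cite[Algorithm 3.1]{BBK} with parameter $q\in(0,1)$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE data $z_\theta$ for $\theta\in[0,\pi)$, and a positive $\beta\in2\lambda\Z$ with $\|p_\theta\|_\infty\le\beta$ for all $\theta$
\STATE $N=\lceil\log(\lambda/\beta)/\log q\rceil$, \ $J=6\beta/\lambda$
\STATE $s_{(0)}=\Mod(\Delta^Nz_\theta)-\Delta^Nz_\theta$
\FOR{$n=0,\dots,N-2$}
\STATE $s_{(n+1)}=2\lambda\bigl\lceil\lfloor\Sum s_{(n)}/\lambda\rfloor/2\bigr\rceil$
\STATE $\kappa_n=\bigl\lfloor(\Sum s_{(n+1)}[1]-\Sum s_{(n+1)}[J+1])/(12\beta)+1/2\bigr\rfloor$
\STATE $s_{(n+1)}\leftarrow s_{(n+1)}+2\lambda\kappa_n$
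\ENDFOR
\STATE $\tilde y_\theta=z_\theta+\Sum s_{(N-1)}-\lim_{j\to\infty}\Sum s_{(N-1)}[j]$
\ENSURE the image given by \eqref{eq:fbp} with $\tilde y_\theta$ in place of $y_\theta$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Exact recovery]\label{thm:main}
Let $f\in\Bern$, $\lambda>0$ and $\T<1/(\Omega\e)$. Each of the following versions of Algorithm~\ref{alg} returns $f$.
\begin{enumerate}
\item[(a)] Take $q=\T\Omega\e$ and replace lines 3--8 by
\begin{equation}\label{eq:closed}
\tilde y_\theta=z_\theta+\Sigma^Ns_{(0)}.
\end{equation}
\item[(b)] Take $q=\min\{\T\Omega\e,1/2\}$ and keep every line.
\end{enumerate}
For $\T\le1/(2\Omega\e)$, version (b) is exactly the algorithm of \cite{BBK}.
\end{theorem}

One estimate is needed. It is a consequence of Bernstein's inequality and appears as \cite[Lemma~1]{Yan}. To keep the paper self-contained, we include the classical proof of Bernstein's inequality in the manner of M.~Riesz; see \cite[Chapter~11]{Boas}.

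\begin{lemma}\label{lem:diff}
Let $g(t)=\int_{-\Omega}^\Omega G(\omega)\e^{\ii\omega t}\dd\omega$ with $G$ integrable, and let $\gamma[k]=g(k\T)$. Then $\|\Delta^m\gamma\|_\infty\le(\T\Omega)^m\|g\|_\infty$ for all $m\ge0$.
\end{lemma}

\begin{proof}
On $[-\pi,\pi]$ we have $|x|=\frac\pi2-\frac2\pi\sum_{j\text{ odd}}j^{-2}\e^{\ii jx}$, where $j$ takes both signs and $\sum_{j\text{ odd}}j^{-2}=\pi^2/4$. Substituting $x=\frac\pi2+h\omega$ with $h=\pi/(2\Omega)$ gives
\[
\omega=\sum_{j\text{ odd}}c_j\e^{\ii jh\omega}\quad(|\omega|\le\Omega),
\qquad c_j=-\frac{4\Omega\,\ii^j}{\pi^2j^2},
\qquad\sum_{j\text{ odd}}|c_j|=\Omega .
\]
Hence $g'=\ii\sum_jc_j\,g(\cdot+jh)$, and $\|g(\cdot+\T)-g\|_\infty\le\T\|g'\|_\infty\le\T\Omega\|g\|_\infty$. Since $g(\cdot+\T)-g$ has the same form as $g$, we may iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$ and omit it from the notation. By Proposition~\ref{prop:basic}, we must show $\tilde y=y$. In both versions $\T\Omega<q<1$, and $N\ge1$ is the least integer with $q^N\beta\le\lambda$. Lemma~\ref{lem:diff} thus gives $\|\Delta^Ny\|_\infty<\lambda$. As $\Delta^N\varepsilon$ takes values in $2\lambda\Z$, \eqref{eq:Q} yields
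\begin{equation}\label{eq:seed}
s_{(0)}=-\Q(\Delta^Nz)=-\Q(\Delta^Ny-\Delta^N\varepsilon)=\Delta^N\varepsilon .
\end{equation}

\emph{Version (a).} The sequence $\varepsilon$ and its differences are finitely supported. So $\Sigma^Ns_{(0)}=\varepsilon$ by \eqref{eq:tele}, and $\tilde y=z+\varepsilon=y$.

\emph{Version (b).} Let $\Loop$ denote one pass through lines 4--6, and let $\A a=\frac1J\sum_{k=1}^Ja[k]$. Line 4 rounds nothing when its input is lattice-valued. Since $12\beta=2\lambda J$, lines 5 and 6 then give $\Loop s=\Sum s+\Q(-\A\Sum s)$. For every lattice-valued sequence $d$, \eqref{eq:tele} and \eqref{eq:Q} now imply
\begin{equation}\label{eq:loop}
\Loop\Delta d=d-d[0]+\Q(d[0]-\A d)=d+\Q(-\A d).
\end{equation}
Take $d=\Delta^m\varepsilon$ with $1\le m<N$. Minimality of $N$ and $q\le1/2$ give $2^{N-1}\lambda<\beta$. The average telescopes, so Lemma~\ref{lem:diff} and $\|z\|_\infty\le\lambda$ show that
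\[
|\A d|\le\frac2J\,\|\Delta^{m-1}y-\Delta^{m-1}z\|_\infty
\le\frac2J\,(\beta+2^{m-1}\lambda)<\frac{4\beta}J<\lambda .
\]
Thus each pass removes one $\Delta$, and $s_{(N-1)}=\Delta\varepsilon$. Finally, $\Sum\Delta\varepsilon=\varepsilon-\varepsilon[0]$ tends to $-\varepsilon[0]$, so line 8 gives $\tilde y=z+\varepsilon=y$.
\end{proof}

\begin{remark}
Version (a) needs no window, no constants, no repeated rounding and no limit, and each sum in \eqref{eq:closed} is finite. In version (b), the bound on $\Delta^{m-1}\varepsilon$ is the one used in \cite{BBK}. Identity \eqref{eq:loop} replaces the double summation and the interval inclusions by which the constants are located there.
\end{remark}

\begin{remark}
The unfolding argument applies to any real function of the form in Lemma~\ref{lem:diff}. This includes the pre-filtered projections of images that are not band-limited, as considered in \cite{BBK}. The argument also leaves room in $\T$: version (a) needs only $\T\Omega<q<1$, and version (b) only $\T\Omega<q\le1/2$.
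\end{remark}

\subsection{Recovery at Every Rate Above Nyquist}

If the decoder need not be based on differences, then Lemma~\ref{lem:diff} and the lattice can be dispensed with as well. As in \cite{BKP,AME,BBI}, we read off the residual from the out-of-band spectrum. Here this is done by a single Taylor expansion.

\begin{theorem}[Inversion formula]\label{thm:taylor}
Let $f\in\Bern$, $\lambda>0$ and $\T<\pi/\Omega$. For every $\theta$, the series $\sum_kz_\theta[k]\e^{-\ii k\xi}$ is the Fourier series of a continuous function $Z_\theta$ which is analytic near $\xi=\pi$, and
\begin{equation}\label{eq:taylor}
\widehat f(\omega\bft)=\T\Bigl(Z_\theta(\T\omega)-\sum_{n=0}^\infty\frac{Z_\theta^{(n)}(\pi)}{n!}\,(\T\omega-\pi)^n\Bigr)
\qquad\text{for }|\omega|\le\Omega .
\end{equation}
\end{theorem}

\begin{proof}
Extend $Y(\xi)=\T^{-1}\widehat f(\xi\bft/\T)$ periodically from $[-\pi,\pi]$. This function is continuous, and it vanishes near $\pi$ because $\T\Omega<\pi$. By \eqref{eq:slice}, its Fourier series is $\sum_ky_\theta[k]\e^{-\ii k\xi}$. Hence $Z_\theta=Y-E$, where $E(\xi)=\sum_k\varepsilon_\theta[k]\e^{-\ii k\xi}$ is a finite sum and therefore entire. Near $\pi$ we have $Z_\theta=-E$, so the Taylor series of $Z_\theta$ at $\pi$ converges everywhere to $-E$. Subtracting it from $Z_\theta$ leaves $Y$.
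\end{proof}

Fourier inversion now returns $f$. The formula is linear in the data and involves neither $\lambda$, nor $\beta$, nor the position of the folds. It also gives a constructive proof of the identifiability theorem \cite[Theorem~2.7]{BBK}. Since it differentiates infinitely often, we do not propose it as a numerical method.

\section{Assessment of the Original Algorithm}\label{sec:assessment}

\subsection{An Exact Criterion}

Identity \eqref{eq:loop} describes the behaviour of the printed algorithm on the whole range.

\begin{proposition}\label{prop:criterion}
Let $f\in\Bern$ and $q=\T\Omega\e<1$, and fix $\theta$. If
\begin{equation}\label{eq:criterion}
-\lambda<\A\Delta^m\varepsilon_\theta\le\lambda\qquad\text{for all }1\le m<N,
\end{equation}
then line 8 of Algorithm~\ref{alg} returns $y_\theta$. Otherwise the sequence in line 8 has no finite limit.
\end{proposition}

\begin{proof}
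Equation \eqref{eq:seed} still holds. By \eqref{eq:loop} and \eqref{eq:Q}, condition \eqref{eq:criterion} is equivalent to $s_{(n)}=\Delta^{N-n}\varepsilon_\theta$ for all $0\le n<N$. In that case line 8 is correct, as shown above.

In general, put $P=\Sum s_{(N-1)}-\varepsilon_\theta$. Every pass satisfies $\Delta s_{(n+1)}=s_{(n)}$, so
\[
\Delta^{N-n}P=s_{(n)}-\Delta^{N-n}\varepsilon_\theta\qquad(0\le n<N).
\]
Taking $n=0$ shows that $P[k]$ is a polynomial in $k$. If \eqref{eq:criterion} fails, one of these differences is nonzero, so $P$ is not constant. As $\varepsilon_\theta$ is finitely supported, $|\Sum s_{(N-1)}[j]|\to\infty$ as $j\to\infty$.
\end{proof}

\subsection{A Counterexample}

\begin{proposition}\label{prop:counter}
Let $\lambda=1$, $\beta=2$ and $q=\T\Omega\e=0.9$. There is an $f\in\Bern$ with $\sup_\theta\|p_\theta\|_\infty\le\beta$ for which Algorithm~\ref{alg} fails on an interval of angles.
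\end{proposition}

\begin{proof}
Here $J=12$, and $N=7$ because $0.9^7<1/2<0.9^6$. Choose $g$ such that $\widehat g$ is smooth, radial, nonnegative, nonzero and supported in the disc of radius $\Omega$. Then $g\in\Bern$, and all its projections equal
\[
p(t)=\frac1{2\pi}\int_{-\Omega}^\Omega\widehat g(\omega,0)\cos(\omega t)\dd\omega .
\]
We have $|p(t)|<p(0)$ for $t\ne0$, and $p$ vanishes at infinity. We can therefore scale $g$ so that
\[
\sup_{|t|\ge\T/2}|p(t)|<1<p(0)\le2 .
\]
Let $f(x_1,x_2)=g(x_1-3\T,x_2)$, so that $y_\theta[k]=p(k\T-3\T\cos\theta)$. For all sufficiently small $\theta\ge0$, we have $y_\theta[3]\in(1,2]$ and $|y_\theta[k]|<1$ for $k\neq3$. Thus $\varepsilon_\theta[3]=2$, and $\varepsilon_\theta$ vanishes elsewhere. The values of $\Delta^6\varepsilon_\theta$ at $k=1,\dots,12$ are $30,-12,2,0,\dots,0$. Their average is $5/3>\lambda$, so \eqref{eq:criterion} fails.
\end{proof}

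The step that breaks in the proof of \cite[Theorem~3.1]{BBK} is the inequality $2^{N-1}\le\beta/\lambda$, which here reads $64\le2$. Both versions in Theorem~\ref{thm:main} recover this image.

\section{Conclusions and Outlook}

Exact recovery from semi-discrete MRT samples rests on the finite support of the residual. In the sample domain this reduces unfolding to one rounding followed by running sums. In the Fourier domain it reduces inversion to the subtraction of a Taylor series. The guarantee of \cite{BBK} holds on its full range $\T<1/(\Omega\e)$ once the loop is removed or the difference order is capped, and it is false if the algorithm is left unchanged.

\subsection*{Further Directions}

\begin{itemize}
\item Range of the Printed Algorithm. We have not determined the largest $c$ such that it is always exact for $\T\Omega\e<c$. Our results give $1/2\le c\le0.9$.
\item Noise. All statements here concern exact data. It would be useful to know how far truncations of \eqref{eq:taylor} can be stabilized by prior bounds on the image.
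\end{itemize}

\end{document}
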